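\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\essran}{ess.ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Eigenfunction Expansions and Operator-Valued Potentials]
{A Short Proof of the Eigenfunction Expansion for Schr\"odinger Operators
with Operator-Valued Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

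\begin{abstract}
Let $H$ be the self-adjoint realization of $-(d^2/dx^2)+V(x)$ in
$L^2(\bbR;dx;\cH)$, in the limit point case at $\pm\infty$. The potential takes
bounded self-adjoint values in a separable Hilbert space $\cH$, is weakly
measurable, and has locally integrable norm. Gesztesy, Weikard, and Zinchenko
proved that the eigenfunction transform diagonalizes $H$ in the $L^2$-space of
the measure of the Weyl--Titchmarsh matrix. We give a short, self-contained proof
of this theorem and of its half-line version. Green's formula shows that the
candidate for the inverse transform is an isometry. One estimate for the initial
value problem then identifies its kernel and shows that it is onto.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This note concerns eigenfunction expansions for the differential expression
\begin{equation}\label{tau}
\tau=-(d^2/dx^2)+V(x)
\end{equation}
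on the real line or on a half-line, where the values of $V$ are bounded
self-adjoint operators in a complex separable Hilbert space $\cH$. Our aim is a
simple proof of the principal results of Gesztesy, Weikard, and Zinchenko
\cite[Theorems 5.2 and 5.4]{GWZ}, with no additional assumptions. These results
say that integration against a fundamental system of solutions is a unitary map
which turns the full-line operator $H$ into multiplication by $\lambda$ in
$L^2(\bbR;d\Omega;\cH^2)$, where $\Omega$ is the measure of the
Weyl--Titchmarsh matrix $M$.

The scalar theorem is due to Weyl \cite{We}, Titchmarsh, and Kodaira \cite{Ko};
see \cite{Le}, \cite{HS}, \cite{EGNT} for later proofs. Operator-valued
potentials on a half-line were treated, under stronger local assumptions, by
Rofe-Beketov \cite{Ro}, Gorbachuk \cite{Go}, and Sait\=o \cite{Sa}. The proof in
\cite{GWZ}, like those in \cite{Go} and \cite{HS}, inserts the Green's function
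into Stone's formula and passes to the real axis. This gives an isometry, whose
surjectivity is then obtained from a second Stieltjes inversion. Krein's method
of directing functionals \cite{Kr}, extended to Hilbert space-valued functionals
by Langer \cite{La} (see \cite{FLL} for a summary), produces a spectral measure
which must afterwards be related to $M$. Mogilevskii \cite{Mo} studies spectral
functions for operator coefficients through boundary triplets and generalized
resolvents. Gesztesy, Naboko, Weikard, and Zinchenko \cite{GNWZ} obtain a
diagonalization from Donoghue-type $m$-functions and the complete
non-self-adjointness of a minimal operator, and take the expansion itself from
\cite{GWZ}.

We construct the inverse transform first. Let $E$ be the spectral measure of $H$
and let $\Gamma u$ denote the Cauchy data of $u$ at a reference point. The proof
has two steps.
\begin{enumerate}
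\item Green's formula gives $\Omega(B)=(\Gamma E(B))(\Gamma E(B))^*$. Hence
$\chi_B\xi\mapsto(\Gamma E(B))^*\xi$ defines an isometry $J$ on all of
$L^2(\bbR;d\Omega;\cH^2)$.
\item A function with spectrum in a short interval is locally close to the
solution with the same Cauchy data. Summing over a partition gives
$J\widehat f=f$ for compactly supported $f$ with transform $\widehat f$.
\end{enumerate}
Since an isometry with dense range is unitary, Parseval's identity, surjectivity,
and the inversion formula follow together. The argument uses no Green's function,
no Stone formula, no boundary behavior of $M$, and no analyticity of solutions in
the spectral parameter. It also yields the Herglotz representation of $M$, so the
representation theorem for operator-valued Herglotz functions is not needed.
Both steps have classical antecedents, which are identified in Remarks \ref{r3}
and \ref{r4}. The simplification lies in combining them in this order.

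Section \ref{s2} introduces the objects occurring in the theorem. Step (1) rests
on Lemma \ref{lOmega} in Section \ref{s3}. Section \ref{s4} contains step (2) and
the main results, Theorems \ref{tA} and \ref{tB}. Section \ref{s5} treats the
half-line. The statement of the theorem presupposes that $H$ is self-adjoint and
that $M$ is well defined; Appendix \ref{sA} proves these facts as well. Thus we
assume only textbook functional analysis, including the spectral theorem, and
the uniqueness of the measure in a scalar Herglotz representation.

Inner products are linear in the second entry, and we omit subscripts on norms
and inner products when the space is clear. We write $\cB(\cdot)$ for spaces of
bounded operators, $\chi_B$ for the indicator function of $B$, $|\Delta|$ for the
length of an interval $\Delta$, and $L^2$ for $L^2(\bbR;dx;\cH)$. Integrals of
vector-valued functions with respect to $dx$ are Bochner integrals.

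\section{The Initial Value Problem and Weyl--Titchmarsh Solutions}\label{s2}

Fix $x_0\in\bbR$ and $\alpha=\alpha^*\in\cB(\cH)$; dependence on these two
parameters is suppressed in the notation. Put $X_+=[x_0,\infty)$,
$X_-=(-\infty,x_0]$, and, for a closed interval $X$,
\[
\cD(X)=\big\{u\in W^{2,1}_{\loc}(X;dx;\cH)\,\big|\,u,\tau u\in L^2(X;dx;\cH)\big\}.
\]
We abbreviate $[u,v](x)=(u(x),v'(x))-(u'(x),v(x))$.

\begin{hypothesis}\label{h}
$(i)$ The function $V:\bbR\to\cB(\cH)$ is weakly measurable and self-adjoint
a.e., and $\|V(\cdot)\|\in L^1_{\loc}(\bbR;dx)$.

\noindent $(ii)$ The expression $\tau$ is in the limit point case at $\pm\infty$,
that is, $[u,v](x)\to0$ as $x\to\pm\infty$ for all $u,v\in\cD(X_\pm)$.
\end{hypothesis}

For smooth scalar $\eta$ one has
\begin{equation}\label{cut}
\tau(\eta u)=\eta\tau u-2\eta'u'-\eta''u.
\end{equation}
Cutting off near $x_0$ therefore shows that it is equivalent to require $(ii)$
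only for $u,v\in\cD(\bbR)$. Differentiating $[u,v]$ gives Green's formula for
$u,v\in W^{2,1}([c,d];dx;\cH)$,
\begin{equation}\label{green}
\int_c^d dx\,\{(\tau u,v)_\cH-(u,\tau v)_\cH\}=[u,v](d)-[u,v](c).
\end{equation}

\begin{lemma}\label{lIVP}
Assume Hypothesis \ref{h}\,$(i)$. Let $K$ be a compact interval, $c\in K$,
$|z|\le R$, and $f\in L^2(K;dx;\cH)$. Then $(\tau-z)y=f$ has exactly one solution
$y\in W^{2,1}(K;dx;\cH)$ with prescribed $y(c)$, $y'(c)$, and
\begin{equation}\label{ivp}
\sup_{x\in K}\big(\|y(x)\|+\|y'(x)\|\big)
\le C_0\big(\|y(c)\|+\|y'(c)\|+\|f\|_{L^2(K;dx;\cH)}\big),
\end{equation}
where $C_0$ depends only on $V$, $K$, and $R$.
\end{lemma}

\begin{proof}
For $Y=(y,y')^\top$ the problem reads
\[
Y(x)=Y(c)-\int_c^x dt\begin{pmatrix}0\\ f(t)\end{pmatrix}
+\int_c^x dt\begin{pmatrix}0&I\\ V(t)-z&0\end{pmatrix}Y(t).
\]
For continuous $Y$ the last integrand is weakly measurable, hence strongly
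measurable because $\cH$ is separable. The last integral defines an operator in
$C(K;\cH^2)$ whose $n$th power has norm at most $a^n/n!$, where
$a=\int_K dt\,(1+R+\|V(t)\|)$. Its Neumann series gives all the assertions.
\end{proof}

We record Cauchy data at $x_0$ in the form $\Gamma u=(\Gamma_0u,\Gamma_1u)^\top$,
where
\[
\Gamma_0u=\cos(\alpha)u(x_0)+\sin(\alpha)u'(x_0),\quad
\Gamma_1u=-\sin(\alpha)u(x_0)+\cos(\alpha)u'(x_0).
\]
The map $(u(x_0),u'(x_0))^\top\mapsto\Gamma u$ is unitary in $\cH^2$, and
\begin{equation}\label{wr}
[u,v](x_0)=(\Gamma_0u,\Gamma_1v)-(\Gamma_1u,\Gamma_0v).
\end{equation}
The fundamental system
$\Phi(z,x)=(\theta(z,x),\phi(z,x))\in\cB(\cH^2,\cH)$ is defined by
\begin{equation}\label{Phi}
(\tau-z)\Phi(z,\cdot)\xi=0,\quad \Gamma\Phi(z,\cdot)\xi=\xi,\quad \xi\in\cH^2.
\end{equation}
Thus $\theta$ and $\phi$ are the solutions $\theta_\alpha(z,x,x_0)$ and
$\phi_\alpha(z,x,x_0)$ of \cite{GWZ}. By \eqref{ivp} they are norm continuous in
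$x$. Let $H$ be the operator $\tau$ on $\cD(\bbR)$, and let $H_\pm$ be the
operator $\tau$ on $\{u\in\cD(X_\pm)\,|\,\Gamma_0u=0\}$.

The next lemma is needed in order to state the theorem. Its half-line assertions
are from \cite{GWZ0}, and a complete proof is given in Appendix \ref{sA}.

\begin{lemma}\label{lWeyl}
Assume Hypothesis \ref{h} and let $z\in\bbC\setminus\bbR$.

\noindent $(i)$ The operators $H$ and $H_\pm$ are self-adjoint.

\noindent $(ii)$ There are unique $m_\pm(z)\in\cB(\cH)$ such that the solutions
of $\tau y=zy$ that are square integrable on $X_\pm$ are exactly the functions
$\psi_\pm(z,\cdot)h$, $h\in\cH$, where
$\psi_\pm(z,x)=\theta(z,x)+\phi(z,x)m_\pm(z)$.

\noindent $(iii)$ The operator $W(z)=m_-(z)-m_+(z)$ has an inverse in $\cB(\cH)$.
\end{lemma}

\section{The Weyl--Titchmarsh Matrix and Its Spectral Measure}\label{s3}

For $z\in\bbC\setminus\bbR$, the Weyl--Titchmarsh matrix
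$M(z)=M_\alpha(z,x_0)$ of \cite{GWZ} is
\begin{equation}\label{M}
M=\begin{pmatrix}W^{-1}&\frac12W^{-1}(m_-+m_+)\\[1mm]
\frac12(m_-+m_+)W^{-1}&m_\pm W^{-1}m_\mp\end{pmatrix}.
\end{equation}
Both choices of sign in the last entry give $m_++m_+W^{-1}m_+$.

To interpret \eqref{M} we allow jumps at $x_0$. Let
$\cD=\cD(X_-)\oplus\cD(X_+)\subset L^2$, with $\tau$ acting on each half-line
separately. An element $u\in\cD$ has one-sided data $\Gamma^\pm u$, from which we
form the mean and the jump,
\[
\Gamma u=\tfrac12(\Gamma^+u+\Gamma^-u),\quad
Du=(\Gamma_1^-u-\Gamma_1^+u,\;\Gamma_0^+u-\Gamma_0^-u)^\top.
\]
Then $\dom(H)=\ker(D)$, and on this subspace $\Gamma$ has its previous meaning.
By \eqref{green} and the limit point hypothesis,
$(\tau u,v)-(u,\tau v)=[u,v](x_0-)-[u,v](x_0+)$. In view of \eqref{wr}, this is
\begin{equation}\label{G}
(\tau u,v)-(u,\tau v)=(\Gamma u,Dv)-(Du,\Gamma v),\quad u,v\in\cD.
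\end{equation}
For $\xi=(\xi_0,\xi_1)^\top\in\cH^2$ define $\gamma(z)\xi\in\cD$ by
\[
\gamma(z)\xi=\psi_\pm(z,\cdot)h_\pm\ \text{ on }X_\pm,\quad
h_\pm=W(z)^{-1}(\xi_0+m_\mp(z)\xi_1).
\]
Its one-sided data are $(h_\pm,m_\pm h_\pm)^\top$. Subtracting them gives
$h_+-h_-=\xi_1$ and $m_-h_--m_+h_+=\xi_0$, and averaging them gives the two rows
of \eqref{M}. Hence
\begin{equation}\label{gamma}
(\tau-z)\gamma(z)\xi=0,\quad D\gamma(z)\xi=\xi,\quad \Gamma\gamma(z)\xi=M(z)\xi.
\end{equation}

Let $E(\cdot)$ be the spectral measure of $H$. If $B$ is a bounded Borel set,
then $E(B)$ maps into $\dom(H)$, so we may define
\[
T(B)=\Gamma E(B):L^2\to\cH^2.
\]

\begin{lemma}\label{lOmega}
Assume Hypothesis \ref{h}. Then $T(B)$ is bounded, and
\begin{equation}\label{Omega}
\Omega(B)=T(B)T(B)^*
\end{equation}
is the measure in the Herglotz representation of $M$. That is, for $\xi\in\cH^2$
the set function $\Omega_\xi=(\xi,\Omega(\cdot)\xi)$ extends to a Borel measure
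which integrates $(1+\lambda^2)^{-1}$, and
\begin{equation}\label{herg}
(\xi,M(z)\xi)=\Re(\xi,M(i)\xi)+\int_\bbR d\Omega_\xi(\lambda)
\bigg[\frac1{\lambda-z}-\frac{\lambda}{1+\lambda^2}\bigg],
\quad z\in\bbC\setminus\bbR.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=\gamma(i)\xi$. By \eqref{G} and \eqref{gamma},
\begin{equation}\label{trace}
(\xi,\Gamma u)=(v,(H+i)u),\quad u\in\dom(H).
\end{equation}
Taking $u=E(B)g$, $g\in L^2$, shows that $T(B)$ has the everywhere defined adjoint
\begin{equation}\label{adj}
T(B)^*\xi=(H-i)E(B)\gamma(i)\xi.
\end{equation}
So $T(B)$ is bounded by the closed graph theorem, and
$d\Omega_\xi(\lambda)=(1+\lambda^2)\,d(v,E(\lambda)v)$.

Next, $u=\gamma(z)\xi-v$ lies in $\ker(D)=\dom(H)$ and satisfies
$(H-z)u=(z-i)v$. For this $u$, \eqref{trace} becomes
\[
(\xi,[M(z)-M(i)]\xi)=(z-i)\big(v,(H+i)(H-z)^{-1}v\big)
=\int_\bbR d\Omega_\xi(\lambda)\bigg[\frac1{\lambda-z}-\frac1{\lambda-i}\bigg].
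\]
Finally, \eqref{G} with $u=v$ gives
$\Im(\xi,M(i)\xi)=\|v\|^2=\int_\bbR d\Omega_\xi(\lambda)\,(1+\lambda^2)^{-1}$,
and \eqref{herg} follows.
\end{proof}

The measure in a scalar Herglotz representation is unique. By polarization,
$\Omega$ is therefore the measure $\Omega_\alpha(\cdot,x_0)$ of \cite{GWZ}.

\begin{remark}\label{r3}
Relations \eqref{G} and \eqref{gamma} exhibit $\gamma$ and $M$ as the
$\gamma$-field and the Weyl function of a boundary triplet. The computation in
the proof above is a standard one in that theory; see Derkach and Malamud
\cite{DM}. The isometry $J$ below is a form of the usual model map for a
compressed spectral measure; compare \cite{MM} and \cite[Section 5]{GNWZ}.
\end{remark}

\section{Eigenfunction Expansions on the Real Line}\label{s4}

We first recall the space $L^2_\Omega=L^2(\bbR;d\Omega;\cH^2)$. A step function
is a finite sum of functions $\chi_B\xi$, where $B$ is a bounded Borel set and
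$\xi\in\cH^2$. One equips the step functions with the semi-inner product
determined by
\begin{equation}\label{ip}
(\chi_B\xi,\chi_{B'}\xi')_{L^2_\Omega}=(\xi,\Omega(B\cap B')\xi'),
\end{equation}
factors out the null space, and completes. The step functions are dense in each
of the equivalent models in \cite[Appendix B]{GWZ}, so this is the same space.
Multiplication by indicator functions defines a projection-valued measure
$P(\cdot)$ in $L^2_\Omega$. The maximal operator of multiplication by a Borel
function $F:\bbR\to\bbC$ is $M_F=\int_\bbR F\,dP$.

Other functions enter $L^2_\Omega$ through Riemann--Stieltjes sums. Let
$\Delta=(\lambda_1,\lambda_2]$ be bounded. A tagged partition $\cP$ of $\Delta$
is a splitting into finitely many intervals $\Delta_j$ of the same type, together
with points $t_j\in\overline{\Delta_j}$. For $h:\bbR\to\cH^2$ put
\[
h_\cP=\sum_j\chi_{\Delta_j}h(t_j),\qquad |\cP|=\max_j|\Delta_j|.
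\]
The function $h$ is identified with the element
\begin{equation}\label{RS}
\lim_{\Delta\uparrow\bbR}\ \lim_{|\cP|\to0}h_\cP
\end{equation}
of $L^2_\Omega$ whenever these limits exist. The inner product of two such
functions is then the Riemann--Stieltjes integral
$\int_\bbR(h(\lambda),d\Omega(\lambda)k(\lambda))$, as in \cite{Sa} and
\cite{GWZ}. For the transforms below, the existence of \eqref{RS} is part of what
we prove.

Since $T(B)E(B')=T(B\cap B')$, formula \eqref{Omega} gives
\[
E(B')T(B)^*=T(B\cap B')^*,\qquad T(B)T(B')^*=\Omega(B\cap B'),
\]
where $B'$ may be unbounded in the first identity. Comparing with \eqref{ip}, we
see that
\begin{equation}\label{J}
J(\chi_B\xi)=T(B)^*\xi
\end{equation}
extends to a linear isometry $J:L^2_\Omega\to L^2$, and that
\begin{equation}\label{inter}
JP(B)=E(B)J\quad\text{for all Borel sets }B\subseteq\bbR.
\end{equation}
Everything else follows from the next estimate.

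\begin{lemma}\label{lKey}
Assume Hypothesis \ref{h}. Let $K$ be a compact interval containing $x_0$ and let
$\Delta=(\lambda_1,\lambda_2]$ be bounded. There is a constant $C$ such that, for
all $g\in L^2$ and all tagged partitions $\cP$ of $\Delta$,
\begin{equation}\label{key}
\sup_{x\in K}\Big\|(E(\Delta)g)(x)-\sum_j\Phi(t_j,x)T(\Delta_j)g\Big\|_\cH
\le C|\cP|^{1/2}\|g\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_j=E(\Delta_j)g$ and $y_j=u_j-\Phi(t_j,\cdot)\Gamma u_j$, so that the
function to be estimated is $\sum_jy_j$. By \eqref{Phi}, $y_j$ has zero Cauchy
data at $x_0$ and solves
\[
(\tau-t_j)y_j=(H-t_j)u_j.
\]
The right-hand side has $L^2$-norm at most $|\Delta_j|\,\|u_j\|$ by the spectral
theorem. The $u_j$ are mutually orthogonal, so \eqref{ivp} and the
Cauchy--Schwarz inequality give, for $x\in K$,
\[
\sum_j\|y_j(x)\|\le C_0\sum_j|\Delta_j|\,\|u_j\|
\le C_0\Big(\sum_j|\Delta_j|^2\Big)^{1/2}\|g\|
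\le C_0|\Delta|^{1/2}|\cP|^{1/2}\|g\|.\qedhere
\]
\end{proof}

For $f\in L^2$ with compact support, define
\begin{equation}\label{hat}
\widehat f(\lambda)=\int_\bbR dx\,\Phi(\lambda,x)^*f(x)
=\int_\bbR dx\begin{pmatrix}\theta(\lambda,x)^*f(x)\\
\phi(\lambda,x)^*f(x)\end{pmatrix},\quad\lambda\in\bbR.
\end{equation}
The following result contains \cite[Theorem 5.2]{GWZ}.

\begin{theorem}\label{tA}
Assume Hypothesis \ref{h} and let $f,g\in L^2$ have compact support. Then
$\widehat f\in L^2_\Omega$ and $J\widehat f=f$. For $F\in C(\bbR)$ and real
$\lambda_1<\lambda_2$,
\begin{equation}\label{pars}
\big(f,F(H)E((\lambda_1,\lambda_2])g\big)_{L^2}
=\big(\widehat f,M_FM_{\chi_{(\lambda_1,\lambda_2]}}\widehat g\,\big)_{L^2_\Omega}.
\end{equation}
\end{theorem}

\begin{proof}
Choose a compact interval $K$ containing $x_0$ and $\supp(f)$, and let $\cP$ be a
tagged partition of $\Delta$. By \eqref{J} and \eqref{hat}, every $w\in L^2$
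satisfies
\[
\big(J\widehat f_\cP,w\big)=\sum_j\big(\widehat f(t_j),T(\Delta_j)w\big)
=\int_K dx\,\Big(f(x),\sum_j\Phi(t_j,x)T(\Delta_j)w\Big).
\]
Subtract this from $(E(\Delta)f,w)=(f,E(\Delta)w)$, apply \eqref{key}, and take
the supremum over $\|w\|=1$. The result is
\[
\big\|E(\Delta)f-J\widehat f_\cP\big\|\le C|\cP|^{1/2}\|f\|_{L^1(K;dx;\cH)}.
\]
Thus $J\widehat f_\cP\to E(\Delta)f$ as $|\cP|\to0$, while $E(\Delta)f\to f$ as
$\Delta\uparrow\bbR$. Since $J$ is an isometry on a complete space, both limits
in \eqref{RS} exist for $h=\widehat f$, and $J\widehat f=f$.

By \eqref{inter}, $JM_G=G(H)J$ for every bounded Borel function $G$. Hence
$(f,G(H)g)=(J\widehat f,JM_G\widehat g\,)=(\widehat f,M_G\widehat g\,)$, and
$G=F\chi_{(\lambda_1,\lambda_2]}$ gives \eqref{pars}.
\end{proof}

\begin{remark}\label{r4}
In the scalar case, the representation of $E(\Delta)g$ as a Stieltjes integral of
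solutions against Cauchy data belongs to the classical theory of
eigendifferentials; see \cite{We}, \cite{Ko}, \cite{JR}. Freezing the spectral
parameter on short intervals is also the idea behind the method of directing
functionals \cite{Kr}, \cite{La}. Lemma \ref{lKey} is a quantitative form of this
representation. Its uniformity in $g$ is what allows the passage to adjoints in
the proof above, whatever the dimension of $\cH$.
\end{remark}

We need some terminology for the spectral theorem. For $h\in L^2_\Omega$, the
$\cH^2$-valued measure $d\Omega\,h$ is defined on bounded Borel sets by
\[
\Big(\xi,\int_B d\Omega(\lambda)h(\lambda)\Big)=(\chi_B\xi,h)_{L^2_\Omega},
\quad\xi\in\cH^2.
\]
A Borel set is $\Omega$-null if $\Omega$ vanishes on all its bounded Borel
subsets; equivalently, it is null for a scalar control measure of $\Omega$. The
set $\essran_\Omega(F)$ consists of those $z\in\bbC$ for which none of the sets
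$\{\lambda\,|\,|F(\lambda)-z|<\varepsilon\}$, $\varepsilon>0$, is $\Omega$-null.
The next result contains \cite[Theorem 5.4]{GWZ} and the inversion formula
preceding it.

\begin{theorem}\label{tB}
Assume Hypothesis \ref{h}. The map $f\mapsto\widehat f$ extends to a unitary
operator $U$ from $L^2$ onto $L^2_\Omega$, and
\begin{equation}\label{U}
Uf=\lim_{c\downarrow-\infty,\,d\uparrow\infty}\int_c^d dx\,\Phi(\cdot,x)^*f(x),
\qquad
U^{-1}h=\lim_{\Delta\uparrow\bbR}\int_\Delta\Phi(\lambda,\cdot)\,
d\Omega(\lambda)h(\lambda),
\end{equation}
with limits in $L^2_\Omega$ and $L^2$, respectively. The Riemann--Stieltjes sums
for the last integral converge locally uniformly in $x$. For every Borel function
$F:\bbR\to\bbC$,
\begin{equation}\label{spec}
UF(H)U^{-1}=M_F,\qquad \sigma(F(H))=\essran_\Omega(F).
\end{equation}
In particular, $\sigma(H)=\supp(d\Omega)$. The spectral multiplicity of $H$ does
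not exceed $2\dim(\cH)$.
\end{theorem}

\begin{proof}
By Theorem \ref{tA}, the isometry $J$ has dense range. Hence it is unitary, and
$U=J^{-1}$ extends $f\mapsto\widehat f$. The first formula in \eqref{U} expresses
the continuity of $U$. If $g=Jh$, then
\[
(\chi_B\xi,h)=(T(B)^*\xi,g)=(\xi,T(B)g),
\]
so $\int_B d\Omega\,h=T(B)g$. The sums in \eqref{key} are therefore the
Riemann--Stieltjes sums for the second integral in \eqref{U}, and this integral
equals $E(\Delta)g$. Letting $\Delta\uparrow\bbR$ proves the second formula.

By \eqref{inter}, $UE(\cdot)U^{-1}=P(\cdot)$. This gives the first identity in
\eqref{spec}, including equality of domains. The spectrum of a spectral integral
$\int F\,dP$ is the $P$-essential range of $F$ \cite[Theorem 13.27]{Ru}. By
\eqref{ip}, $P(B)=0$ if and only if $B$ is $\Omega$-null. The second identity
follows, and $F(\lambda)=\lambda$ gives $\sigma(H)=\supp(d\Omega)$.

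Finally, let $\{e_n\}$ be an orthonormal basis of $\cH^2$. Since $J$ is onto, the
vectors $T(B)^*e_n$ span a dense subspace of $L^2$. By \eqref{adj}, $T(B)^*e_n$
lies in the cyclic subspace of $H$ generated by $\gamma(i)e_n$. Thus $H$ has a
generating set of $2\dim(\cH)$ vectors.
\end{proof}

\section{Eigenfunction Expansions on a Half-Line}\label{s5}

The same proof gives \cite[Theorems 4.2 and 4.5]{GWZ}. Here $V$ need only be
given on $X_+$, since the assertions of Lemma \ref{lWeyl} about $H_+$ and $m_+$
involve nothing else.

\begin{theorem}\label{tC}
Assume Hypothesis \ref{h}\,$(i)$ on $[x_0,\infty)$ and the limit point case at
$+\infty$. Let $\rho_+$ be the measure in the Herglotz representation of $m_+$.
Then Theorems \ref{tA} and \ref{tB} hold with $H$, $L^2$, $\Phi$, $\Omega$,
$\cH^2$ replaced by $H_+$, $L^2(X_+;dx;\cH)$, $\phi$, $\rho_+$, $\cH$, with
$x$-integrals restricted to $X_+$, and with the multiplicity bound $\dim(\cH)$.
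\end{theorem}

\begin{proof}
In addition, replace $\cD$, $D$, $\Gamma$, $\gamma(z)$, $M$ by $\cD(X_+)$,
$\Gamma_0$, $\Gamma_1$, $\psi_+(z,\cdot)$, $m_+$. Then \eqref{G} follows from
\eqref{green} and \eqref{wr}, while \eqref{gamma} and
$\dom(H_+)=\ker(\Gamma_0)$ hold by definition. Moreover, for $u\in\dom(H_+)$ the
function $u-\phi(t,\cdot)\Gamma_1u$ has zero Cauchy data at $x_0$. Apart from
self-adjointness and \eqref{ivp}, these are the only facts used in the proofs of
Lemmas \ref{lOmega} and \ref{lKey} and of Theorems \ref{tA} and \ref{tB}.
\end{proof}

\appendix
\section{Self-Adjointness and Existence of the Weyl--Titchmarsh Functions}\label{sA}

\begin{proof}[Proof of Lemma \ref{lWeyl}]
We treat $H$, $H_+$, and $m_+$; the left half-line is handled symmetrically.

$(i)$ Let $A$ be $H$ or $H_+$. It is symmetric by \eqref{green}, \eqref{wr}, and
the limit point hypothesis. Suppose that $v,g$ are square integrable and
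\begin{equation}\label{weak}
(Au,v)=(u,g),\quad u\in\dom(A).
\end{equation}
We show that $v\in\dom(A)$ and $Av=g$. The case $v=0$ then shows that $\dom(A)$
is dense, and the general case gives $A^*=A$.

Let $c<d$, with $c=x_0$ if $A=H_+$. Choose a smooth real $\eta$ equal to $1$ on
$(-\infty,d]$ and to $0$ on $[d+1,\infty)$. For solutions $y$ of $\tau y=0$ on
$[d,d+1]$, put
\[
\ell(y)=\int_d^{d+1}dx\,\{(\eta y,g)_\cH-(\tau(\eta y),v)_\cH\}.
\]
By \eqref{cut} and \eqref{ivp}, this is a bounded conjugate linear functional of
$(y(d),y'(d))$. By the Riesz representation theorem, we can therefore choose the
data at $d$ of a solution $w$ of $\tau w=g$ so that $\ell(y)=[y,w](d)$ for all
such $y$.

Now let $f$ be square integrable and supported in $[c,d]$. Let $u$ solve
$\tau u=f$, subject to $u(c)=u'(c)=0$ if $A=H$, and to $\Gamma_0u=0$ if $A=H_+$.
In the first case $u$ vanishes to the left of $c$. In both cases
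$\eta u\in\dom(A)$, and \eqref{weak} for $\eta u$ reads
\[
\int_c^d dx\,\{(f,v)_\cH-(u,g)_\cH\}=\ell(u)=[u,w](d).
\]
Subtracting \eqref{green} for the pair $u,w$ leaves
\begin{equation}\label{last}
\int_c^d dx\,(f,v-w)_\cH=[u,w](c).
\end{equation}
Taking $u(c)=u'(c)=0$ and varying $f$ shows that $v=w$ a.e.\ on $[c,d]$. Since
these intervals exhaust the line or half-line, $v\in W^{2,1}_{\loc}$ and
$\tau v=g$. If $A=H_+$, then \eqref{last} and \eqref{wr} also give
$(\Gamma_1u,\Gamma_0v)=0$ with $\Gamma_1u$ arbitrary, so $\Gamma_0v=0$.

$(ii)$ From now on let $\eta\in C_0^\infty(\bbR)$ equal $1$ near $x_0$. Given
$h\in\cH$, put $v=\eta\,\theta(z,\cdot)h$ on $X_+$. Then $v\in\cD(X_+)$ by
\eqref{cut}, and
\[
y=v-(H_+-z)^{-1}(\tau-z)v
\]
is a square integrable solution of $\tau y=zy$ with $\Gamma_0y=h$. It is the only
one, because $z$ is not an eigenvalue of $H_+$. Hence $m_+(z)h=\Gamma_1y$ defines
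a linear operator, and $y=\psi_+(z,\cdot)h$. Green's formula on $X_+$ for
$\psi_+(\overline z,\cdot)k$ and $\psi_+(z,\cdot)h$ gives
$(k,m_+(z)h)=(m_+(\overline z)k,h)$ for all $h,k\in\cH$. So $m_+(z)$ is bounded
by the closed graph theorem.

$(iii)$ If $W(z)h=0$, then $\psi_+(z,\cdot)h=\psi_-(z,\cdot)h$ belongs to
$\ker(H-z)=\{0\}$, so $h=0$. Given $k\in\cH$, let $v$ equal
$\eta\,\phi(z,\cdot)k$ to the left of $x_0$ and $0$ to the right. Put
$y=v-(H-z)^{-1}(\tau-z)v$, with $\tau$ applied on each half-line separately. By
$(ii)$, $y=\psi_\pm(z,\cdot)h_\pm$ on $X_\pm$ for some $h_\pm\in\cH$. The
one-sided Cauchy data of $y$ have the same jump as those of $v$, so
\[
h_--h_+=0,\qquad m_-(z)h_--m_+(z)h_+=k.
\]
Thus $W(z)h_+=k$. Being bounded and bijective, $W(z)$ has a bounded inverse.
\end{proof}

\end{document}
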